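\documentclass{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{defi}{Definition}

\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{cor}[defi]{Corollary}
\newtheorem{mainlem}[defi]{Main Lemma}
\newtheorem{obs}[defi]{Observation}
\newtheorem{ques}[defi]{Question}

\newcommand{\A}{{\mathcal A}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\N}{{\mathcal N}}
\newcommand{\Y}{{\mathcal Y}}
\newcommand{\bb}{{\mathfrak b}}
\newcommand{\dd}{{\mathfrak d}}
\newcommand{\add}{{\mathsf{add}}}
\newcommand{\cof}{{\mathsf{cof}}}
\newcommand{\Cof}{{\mathsf{Cof}}}
\newcommand{\pLoc}{{\mathsf{pLoc}}}
\newcommand{\pLOC}{{\mathsf{pLOC}}}
\newcommand{\pin}{({\mathsf p}{\in^*})}
\newcommand{\dom}{{\mathrm{dom}}}
\newcommand{\cf}{{\mathrm{cf}}}
\newcommand{\sub}{\subseteq}
\newcommand{\sem}{\setminus}

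\title{The Bartoszy\'nski-Raisonnier-Stern Theorem\\
for inaccessible cardinals: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Brendle, Brooke-Taylor, Friedman, and Montoya proved that, for strongly inaccessible $\kappa$,
there is a Galois-Tukey morphism from localization by partial slaloms to the ideal of $\kappa$-meager
subsets of $2^\kappa$. We give a short, self-contained proof. Each dense open set is cut off
at a closure point of large cofinality, and the resulting sets are met one after another, in order of
height, as in the proof of the Baire category theorem.
\end{abstract}


\section{Introduction}

Among the inequalities of Cicho\'n's diagram, $\add(\N) \leq \add(\M)$ and $\cof(\M) \leq \cof(\N)$ are
the hardest to establish. They are due to Bartoszy\'nski~\cite{Ba84} and to Raisonnier and
Stern~\cite{RS85}. The usual proof (see~\cite[Section 2.3]{BJ95}) translates the null ideal
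into the language of slaloms, and then builds a large meager set from a slalom.

The second step can be formulated without any measure. Brendle, Brooke-Taylor, Friedman, and
Montoya~\cite[Theorem 40]{BBFM18} carried it out on the generalized Cantor space $2^\kappa$ for
strongly inaccessible $\kappa$, showing that $\pLOC_\kappa \preceq \Cof(\M_\kappa)$. (The notation is
explained in Section 2.) This theorem ties the localization cardinals to the rest of the
higher Cicho\'n diagram. See~\cite{vdV25} for a survey of that diagram and~\cite{BS25} for recent work on
the localization cardinals. The original proof is the only one we know of in the literature.

Its difficulty lies in~\cite[Main Lemma 39]{BBFM18}. Given a non-empty open set $X$ and $\lambda < \kappa$,
this lemma provides at most $\kappa$ open subsets of $X$ such that each dense open set includes one of them and
any $\lambda$ of them have a common point. Each of these sets is assembled from a $\lambda^+$-sequence of
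pieces, every piece depending on the heights of its predecessors. Finding a common point
takes two transfinite recursions. The first decides which piece of which set is to be used at each stage, and
the second builds the point while maintaining a bound on the lengths of its approximations.
The lemma is then applied to every basic open set $X$, and the results are coded together.

We replace the sequences of pieces by dense subsets of $2^{<\delta}$, where $\delta$ has cofinality
greater than $\lambda$. Such a set has just one height, namely $\delta$, so $\lambda$ many of them can be sorted
in advance and the first recursion disappears. The bound on lengths in the second recursion is now just
the definition of cofinality. Finally, a set dense in $2^{<\delta}$ serves all basic open sets
$[\sigma]$ with $\sigma \in 2^{<\delta}$ at once, so the parameter $X$ and the coding disappear as well.
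No result of~\cite{BBFM18} is used.

Several ingredients come from earlier work. The shape of the two maps in Theorem~\ref{main-thm} is the one
in~\cite{BBFM18}, which follows the classical proof. Treating lower sets first is a static version of the
greedy choice in~\cite[Main Lemma 39]{BBFM18}. Closing off under a function is a standard device, and
dense subsets of $2^{<\delta}$, for inaccessible $\delta < \kappa$, are also building blocks of Shelah's
generalization of random forcing~\cite{Sh17} (see also~\cite{BGS21}). Our contribution is the observation
that sets of this kind, subject to nothing but a lower bound on $\cf(\delta)$, already have the intersection
property that the theorem needs.

Section 2 fixes notation. The entire proof is in Subsection 3.1, and Subsection 3.2 contains
two by-products and a question.


\section{Preliminaries}

Throughout, $\kappa$ is a strongly inaccessible cardinal; in particular, it is uncountable.
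For $\sigma \in 2^{<\kappa}$ we write $\ell(\sigma)$ for the length of $\sigma$ and
$[\sigma] = \{ x \in 2^\kappa : \sigma \sub x \}$. For $E \sub 2^{<\kappa}$ put
$[E] = \bigcup_{\sigma \in E} [\sigma]$. The sets $[\sigma]$ form a basis for the topology of $2^\kappa$.

\begin{defi}
A set $A \sub 2^\kappa$ is {\em nowhere dense} if each $\sigma \in 2^{<\kappa}$ has an extension
$\tau \in 2^{<\kappa}$ with $[\tau] \cap A = \emptyset$. The ideal $\M_\kappa$ of {\em $\kappa$-meager} sets
consists of the unions of $\kappa$ many nowhere dense sets. Its {\em additivity} $\add(\M_\kappa)$ is the least
size of a subfamily whose union is not in $\M_\kappa$, and its {\em cofinality} $\cof(\M_\kappa)$ is the least
size of a subfamily cofinal under inclusion.
\end{defi}

A union of fewer than $\kappa$ nowhere dense sets is nowhere dense: extend $\sigma$ so as to avoid the sets
one at a time, taking unions at limit stages. The lengths stay below $\kappa$ by regularity. So each
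member of $\M_\kappa$ is the union of an increasing $\kappa$-sequence of nowhere dense sets.

\begin{defi}
A {\em partial slalom} is a function $\varphi$ whose domain is an unbounded subset of $\kappa$ and which
satisfies $\varphi(\beta) \in [\kappa]^{|\beta|}$ for $\beta \in \dom(\varphi)$. Let $\pLoc_\kappa$ be the set of
partial slaloms. We say $\varphi$ {\em localizes} $f \in \kappa^\kappa$, and write $f \in^* \varphi$, if
$f(\beta) \in \varphi(\beta)$ for all sufficiently large $\beta \in \dom(\varphi)$.
\begin{itemize}
\item $\bb_\kappa\pin$ is the least size of a set of functions in $\kappa^\kappa$ which are not all localized
   by one partial slalom.
\item $\dd_\kappa\pin$ is the least size of a set of partial slaloms which between them localize every
   function in $\kappa^\kappa$.
\end{itemize}
\end{defi}

As in~\cite{BBFM18}, let $\pLOC_\kappa = (\kappa^\kappa, \pLoc_\kappa, \in^*)$ and
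$\Cof(\M_\kappa) = (\M_\kappa, \M_\kappa, \sub)$, and let $\preceq$ denote the existence of a Galois-Tukey
morphism. The one instance we need is spelled out in Theorem~\ref{main-thm}.


\section{Slaloms and the meager ideal}

\subsection{The morphism}

\begin{defi}
Let $\delta < \kappa$ be a limit ordinal. A set $E \sub 2^{<\delta}$ is {\em dense of height $\delta$} if every
$\sigma \in 2^{<\delta}$ has an extension in $E$. For $\beta < \kappa$, let $\E_\beta$ be the family of all sets
which are dense of some height $\delta < \kappa$ with $\cf(\delta) > \beta$.
\end{defi}

For each $\delta < \kappa$ the tree $2^{<\delta}$ has fewer than $\kappa$ subsets, so $|\E_\beta| \leq \kappa$.

\begin{mainlem}   \label{main-lem}
Let $\beta < \kappa$.
\begin{enumerate}
\item[\rm (i)] If $A \sub 2^\kappa$ is nowhere dense, then $[E] \cap A = \emptyset$ for some $E \in \E_\beta$.
\item[\rm (ii)] If $\F \sub \E_\beta$ and $|\F| \leq |\beta|$, then every $\sigma \in 2^{\leq\beta}$ has an
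   extension $\tau \in 2^{<\kappa}$ such that $[\tau] \sub [E]$ for all $E \in \F$.
\end{enumerate}
\end{mainlem}

\begin{proof}
(i) For each $\sigma \in 2^{<\kappa}$ choose an extension $g(\sigma) \in 2^{<\kappa}$ with
$[g(\sigma)] \cap A = \emptyset$. Since $\kappa$ is regular and the levels of $2^{<\kappa}$ have size less
than $\kappa$, the limit ordinals $\delta < \kappa$ such that $2^{<\delta}$ is closed under $g$ form a club.
Take an infinite regular $\theta$ with $\beta < \theta < \kappa$, and let $\delta$ be the $\theta$-th element of
this club. Then $\cf(\delta) = \theta$, and $E = \{ g(\sigma) : \sigma \in 2^{<\delta} \}$ is as required.

(ii) List $\F$ without repetitions as $(E_\xi : \xi < \rho)$ in such a way that the heights $\delta_\xi$ of the
$E_\xi$ are non-decreasing. By recursion on $\xi < \rho$ we choose $\tau_\xi \in E_\xi$ extending
\[ \sigma_\xi = \sigma \cup \bigcup_{\zeta < \xi} \tau_\zeta . \]
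As $E_\xi$ is dense, it suffices to check that $\sigma_\xi \in 2^{<\delta_\xi}$. The sequences in this union form
a chain. Each has length less than $\delta_\xi$, because $\ell(\sigma) \leq \beta < \delta_\xi$ and
$\ell(\tau_\zeta) < \delta_\zeta \leq \delta_\xi$. There are fewer than $\cf(\delta_\xi)$ of them, because
$\cf(\delta_\xi)$ is infinite and $|\xi| \leq |\beta| < \cf(\delta_\xi)$. Hence $\ell(\sigma_\xi) < \delta_\xi$.

Now let $\tau = \sigma \cup \bigcup_{\xi < \rho} \tau_\xi$. Then $\ell(\tau) < \kappa$ by regularity, and
$[\tau] \sub [\tau_\xi] \sub [E_\xi]$ for all $\xi < \rho$.
\end{proof}

\begin{thm}[Brendle, Brooke-Taylor, Friedman, Montoya]   \label{main-thm}
For every strongly inaccessible $\kappa$ we have $\pLOC_\kappa \preceq \Cof(\M_\kappa)$. In other words, one can
find maps $\Phi_- : \M_\kappa \to \kappa^\kappa$ and $\Phi_+ : \pLoc_\kappa \to \M_\kappa$ such that, for all
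$A \in \M_\kappa$ and $\varphi \in \pLoc_\kappa$,
\[ \Phi_-(A) \in^* \varphi \quad \Longrightarrow \quad A \sub \Phi_+(\varphi). \]
\end{thm}

\begin{proof}
For each $\beta < \kappa$ write $\E_\beta = \{ E_{\beta,\alpha} : \alpha < \kappa \}$, allowing repetitions.

Express $A \in \M_\kappa$ as an increasing union of nowhere dense sets $A_\beta$, $\beta < \kappa$. By (i) we may
let $\Phi_-(A)(\beta)$ be an $\alpha < \kappa$ with $[E_{\beta,\alpha}] \cap A_\beta = \emptyset$.

For $\varphi \in \pLoc_\kappa$ put $\Phi_+(\varphi) = \bigcup_{\gamma < \kappa} N_\gamma$, where
\[ N_\gamma = 2^\kappa \sem \bigcup_{\beta \in \dom(\varphi) \sem \gamma} \;\,
   \bigcap_{\alpha \in \varphi(\beta)} [E_{\beta,\alpha}] . \]
(An empty intersection is $2^\kappa$.) Given $\gamma < \kappa$ and $\sigma \in 2^{<\kappa}$, pick
$\beta \in \dom(\varphi)$ above both $\gamma$ and $\ell(\sigma)$. Applying (ii) to
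$\F = \{ E_{\beta,\alpha} : \alpha \in \varphi(\beta) \}$ gives $\tau \supseteq \sigma$ with
$[\tau] \cap N_\gamma = \emptyset$. So each $N_\gamma$ is nowhere dense, and $\Phi_+(\varphi) \in \M_\kappa$.

Suppose $\Phi_-(A) \in^* \varphi$ and $x \in A$. Choose $\gamma$ so large that $x \in A_\gamma$ and
$\Phi_-(A)(\beta) \in \varphi(\beta)$ for all $\beta \in \dom(\varphi) \sem \gamma$. For each such $\beta$ we have
$x \in A_\beta$, so $\alpha = \Phi_-(A)(\beta)$ is a member of $\varphi(\beta)$ with $x \notin [E_{\beta,\alpha}]$.
Thus $x \in N_\gamma \sub \Phi_+(\varphi)$.
\end{proof}

\begin{cor}{\rm \cite[Corollary 41]{BBFM18}}
For strongly inaccessible $\kappa$, $\bb_\kappa\pin \leq \add(\M_\kappa)$ and
$\cof(\M_\kappa) \leq \dd_\kappa\pin$.
\end{cor}

\begin{proof}
If $\A \sub \M_\kappa$ has size less than $\bb_\kappa\pin$, then some $\varphi$ localizes $\Phi_-(A)$ for all
$A \in \A$, and $\bigcup \A \sub \Phi_+(\varphi)$. The image under $\Phi_+$ of a witness for
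$\dd_\kappa\pin$ is cofinal in $\M_\kappa$.
\end{proof}


\subsection{Further comments}

The width of the slaloms plays no role. If we allow $|\varphi(\beta)| \leq |h(\beta)|$ for an arbitrary
$h \in \kappa^\kappa$, the proof of Theorem~\ref{main-thm} goes through with $\E_{\max\{\beta, h(\beta)\}}$ in place
of $\E_\beta$.

We also recover the lemma on which the original proof rests.

\begin{obs}{\rm \cite[Main Lemma 39]{BBFM18}}
For each non-empty open $X \sub 2^\kappa$ and each cardinal $\lambda < \kappa$ there is a family $\Y$ of at most
$\kappa$ open subsets of $X$ such that every dense open set includes a member of $\Y$, and any at most $\lambda$
members of $\Y$ have a common point.
\end{obs}

\begin{proof}
Fix $\sigma$ with $[\sigma] \sub X$, let $\beta = \max\{\lambda, \ell(\sigma)\}$, and put
$\Y = \{ [\sigma] \cap [E] : E \in \E_\beta \}$. The first property is part (i) of Main Lemma~\ref{main-lem},
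applied to the complement of the dense open set. The second is part (ii).
\end{proof}

Part (ii) of Main Lemma~\ref{main-lem} uses only the regularity of $\kappa$. Strong inaccessibility is used to
count $\E_\beta$ and to find the closure point in part (i). Some assumption on cardinal arithmetic is
necessary, since by~\cite[Proposition 53]{BBFM18} the theorem can fail for a weakly inaccessible $\kappa$
with $2^{<\kappa} > \kappa$. Our argument leaves the intermediate case untouched.

\begin{ques}
Does $\pLOC_\kappa \preceq \Cof(\M_\kappa)$ hold for every weakly inaccessible $\kappa$ with
$2^{<\kappa} = \kappa$?
\end{ques}


\end{document}
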